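\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm,amsfonts}
\usepackage[margin=27mm]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\adj}{adj}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}

\title{\bf Rotational flux doubles the critical mass in a 2D Keller-Segel-Navier-Stokes system with fast signal diffusion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the critical mass of the Keller-Segel-Navier-Stokes system with rotational flux
$$
\left\{\begin{array}{l}
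n_t+u\cdot\nabla n=\Delta n-\nabla\cdot(nS\nabla c),\\
\tau c_t+u\cdot\nabla c=\Delta c-c+n,\\
u_t+\kappa(u\cdot\nabla)u+\nabla P=\Delta u+n\nabla\phi,\qquad \nabla\cdot u=0
\end{array}\right.
$$
for $\tau=0$ in an arbitrary smooth bounded planar domain, under no-flux and no-slip conditions. Let $S=aI+bJ$, where $a>0$ and $J$ is the rotation by $\pi/2$. For $b=0$ the critical mass is known to be $4\pi/a$. We prove that it is $8\pi/a$ for {\bf every} $b\neq0$: all solutions of smaller mass are global and bounded, and for every larger mass blow-up occurs when the fluid is at rest. Boundedness also holds in the fully parabolic case if $\tau$ is small in terms of the mass. For general tensors we obtain an explicit threshold, which is optimal when $S=S(x)$ and the normal to the boundary is nowhere an eigenvector of $S$. The main step is a Liouville theorem in the half-plane. Rotation forces an aggregate at the wall to travel along it, and a travelling aggregate must shed mass.
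\end{abstract}

\section{Introduction}

Many microorganisms move up the gradient of a chemical that they secrete themselves. The model of Keller and Segel \cite{KS} describes the resulting competition between diffusion and aggregation. For bacteria swimming in a liquid, two more effects matter. First, cells and signal are carried by a flow that the cells drive through buoyancy (see Tuval et al.\ \cite{Tuval}). Second, cells swimming near a surface have a rotational bias, so their drift is not parallel to the gradient. For this situation Xue and Othmer \cite{XO} derived a sensitivity of the form
\begin{equation}\label{rot}
S=aI+bJ,\qquad J=\begin{pmatrix}0&-1\\1&0\end{pmatrix}.
\end{equation}
With a possibly nonlinear cell diffusion, one arrives at the system
\begin{equation}\label{sys}
\left\{\begin{array}{ll}
n_t+u\cdot\nabla n=\Delta n^m-\nabla\cdot(nS(x,n,c)\nabla c),&x\in\Omega,\ t>0,\\
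\tau c_t+u\cdot\nabla c=\Delta c-c+n,&x\in\Omega,\ t>0,\\
u_t+\kappa(u\cdot\nabla)u+\nabla P=\Delta u+n\nabla\phi,&x\in\Omega,\ t>0,\\
\nabla\cdot u=0,&x\in\Omega,\ t>0
\end{array}\right.
\end{equation}
for the cell density $n$, the signal $c$, the velocity $u$ and the pressure $P$. Here $\phi$ is the gravitational potential, $\kappa\in\R$, and $\tau\ge0$ is the relaxation time of the signal. The case $\tau=0$ is the limit of fast signal diffusion (see \cite{WWX2}).

In bounded planar domains, blow-up is excluded as soon as diffusion dominates at high concentrations. For $\tau=1$ and any bounded tensor $S$, Ke and Zheng \cite{KZ} constructed bounded weak solutions whenever $m>1$. For $m=1$, Wang, Winkler and Xiang \cite{WWX1} treated tensors that decay algebraically in $n$, and Ahn and Hwang \cite{AH} treated, for $\tau=0$, tensors that decay in $c$.

The remaining case, with $m=1$ and no decay, is critical, and there the outcome depends on the mass $\int_\Omega n_0$. For $S=aI$ without fluid the threshold is $4\pi/a$ (see \cite{NSY,Nagai,SS2}). This is half of the value $8\pi/a$ for the whole plane, because cells can collapse at the boundary. With the fluid and $S=I$, $\tau=1$, Winkler \cite{Winkler} found generalized solutions below $2\pi$, and Du, Wang and Zhang \cite{DWZ} recently proved boundedness below $4\pi$. In the whole plane with $\tau=0$, Wang, Wei and Zhang \cite{WWZ} proved global existence up to $8\pi$.

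For the rotational sensitivity \eqref{rot}, Espejo and Wu \cite{EW} showed that the fluid-free parabolic-elliptic problem in $\R^2$ has critical mass $8\pi/a$. There the term $bJ$ does not affect the free energy. In a bounded domain it produces a boundary integral of critical size and without sign, and to our knowledge the critical mass has not been determined, even without fluid. One might expect $4\pi/a$, or a value that varies continuously with $b$. We show that the threshold jumps to $8\pi/a$ as soon as $b\ne0$.

From now on $m=1$, and $\Omega\subset\R^2$ is a bounded domain with smooth boundary and outer normal $\nu$. We impose
\begin{equation}\label{bc}
(\nabla n-nS(x,n,c)\nabla c)\cdot\nu=\nabla c\cdot\nu=0,\quad u=0\qquad\mbox{on }\partial\Omega
\end{equation}
and
\begin{equation}\label{ic}
n(\cdot,0)=n_0,\qquad \tau c(\cdot,0)=\tau c_0,\qquad u(\cdot,0)=u_0 .
\end{equation}
We assume that
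\begin{equation}\label{S1}
S\in C^2(\bar\Omega\times[0,\infty)^2;\R^{2\times2}),\qquad |S|\le C_S,
\end{equation}
where $|\cdot|$ is the operator norm, and that
\begin{equation}\label{S2}
S(x,n,c)\to S_\infty(x)\quad\mbox{as }n\to\infty,\mbox{ uniformly in }(x,c).
\end{equation}
In particular, every tensor $S=S(x)$ of class $C^2$ is allowed. With $A$ denoting the Stokes operator in $L^2_\sigma(\Omega)$, the data satisfy
\begin{equation}\label{data}
\phi\in W^{2,\infty}(\Omega),\quad 0\le n_0\in C^0(\bar\Omega),\quad 0\le c_0\in W^{1,\infty}(\Omega),\quad u_0\in D(A).
\end{equation}

For $B\in\R^{2\times2}$ let $\alpha(B)=\max_{|\zeta|\le1}\zeta\cdot B\zeta\ge0$ and
\begin{equation}\label{MB}
\M(B)=\begin{cases}
4\pi\,\dfrac{\tr(B^TB)+2\det B}{\tr B\,\det B}&\mbox{if }\tr B>0\mbox{ and }\det B>0,\\[2mm]
\infty&\mbox{otherwise.}
\end{cases}
\end{equation}
In the first case $\M(B)=4\pi(\sigma_1^{-1}+\sigma_2^{-1})/\cos\vartheta$, where $\sigma_1,\sigma_2$ are the singular values of $B$ and $\vartheta$ is the angle in its polar decomposition. Let
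$$
\Gamma=\{x\in\partial\Omega:\ \nu(x)\mbox{ is an eigenvector of }S_\infty(x)\},
$$
and define, with $4\pi/0=\infty$,
$$
\mu(x)=\begin{cases}\M(S_\infty(x)),&x\in\bar\Omega\setminus\Gamma,\\ 4\pi/\alpha(S_\infty(x)),&x\in\Gamma,\end{cases}
\qquad\quad M_*=\inf_{x\in\bar\Omega}\mu(x).
$$
Our main result is the following.

\begin{theorem}\label{th1}
Assume \eqref{S1} and \eqref{S2}, and let $0<M<M_*$. There is $\tau_0=\tau_0(\Omega,S,M)>0$ with the following property. If $0\le\tau\le\tau_0$, $\kappa\in\R$, \eqref{data} holds and $\int_\Omega n_0\le M$, then \eqref{sys}--\eqref{ic} has a global classical solution, and
\begin{equation}\label{bound}
\sup_{t>0}\left(\|n(\cdot,t)\|_{L^\infty(\Omega)}+\|c(\cdot,t)\|_{W^{1,\infty}(\Omega)}+\|u(\cdot,t)\|_{L^\infty(\Omega)}\right)<\infty .
\end{equation}
\end{theorem}

The second theorem concerns larger masses. We write $T_{max}$ for the maximal existence time.

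\begin{theorem}\label{th2}
Let $\tau=0$, and assume \eqref{S1}--\eqref{data}.

{\rm(i)} If a solution is not both global and bounded, then there are $x_0\in\bar\Omega$ and $t_k\to T_{max}$ such that
$$
\liminf_{k\to\infty}\int_{\Omega\cap B_r(x_0)}n(\cdot,t_k)\ge\mu(x_0)\qquad\mbox{for all }r>0.
$$

{\rm(ii)} Let $S=S(x)$, let $\phi$ be constant and $u_0=0$. For every $M>\min_{\bar\Omega}\M(S(x))$ there is a smooth positive $n_0$ of mass $M$ whose solution blows up in finite time. In particular, $M_*$ is optimal if $\Gamma=\emptyset$.
\end{theorem}

The matrix \eqref{rot} has no real eigenvector when $b\ne0$, so we obtain the result in the title.

\begin{corollary}
Let $\tau=0$ and $S=aI+bJ$ with $b\neq0$. If $a\int_\Omega n_0<8\pi$, then the solution is global and bounded for all $\kappa$, $\phi$ and $u_0$. If $aM>8\pi$, then for constant $\phi$ some solution of mass $M$ blows up in finite time.
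\end{corollary}

\begin{remark}
(i) For $b=0$ and $4\pi<aM<8\pi$, finite-time blow-up occurs \cite{Nagai,SS2}. An arbitrarily weak rotation removes all these singularities. In particular, the threshold $4\pi$ of \cite{DWZ} is not the right one for rotational fluxes with fast signal diffusion. Boundary collapse was excluded earlier by Suzuki \cite{Suzuki}, by changing the boundary condition for $c$. Here that condition is unchanged.

(ii) For every tensor satisfying \eqref{S1} and \eqref{S2} we have $M_*\ge4\pi/C_S$, and $M_*\ge8\pi/C_S$ if $\Gamma=\emptyset$. There is no restriction on the mass if $\zeta\cdot S_\infty\zeta\le0$ for all $\zeta$, whatever the size of the skew-symmetric part.

(iii) In a disc, with $\phi$ radial and $u=0$, radial solutions do not see the term $bJ$. The unbounded radial solutions of \cite{Horstmann} thus show that $8\pi/a$ cannot be increased for $\tau>0$ either.

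(iv) The number $\tau_0$ comes from a compactness argument and is not explicit. We do not settle the case of arbitrary $\tau$, in particular the normalization $\tau=1$ of \cite{KZ}. The case $M=M_*$ and blow-up for general $\phi$ are not treated.
\end{remark}

The proof uses no energy functional for $(n,c)$. Rescaling an unbounded solution gives a bounded ancient solution of a fluid-free problem in the plane or the half-plane. In the half-plane each cell is attracted by the mirror image of the population. If $\nu$ is not an eigenvector of $S$, this normal attraction produces a tangential drift of one sign, so an aggregate of size $\lambda$ moves along the wall at speed of order $1/\lambda$. It outruns the cells in its tail and leaves a fixed amount of mass behind. An ancient solution of least mass cannot lose mass in this way.

Several tools are borrowed. Passing to a minimal element follows Kenig and Merle \cite{KM}, and our choice of times is a variant of the doubling argument in \cite{PQS}. Monotonicity of the mass behind a moving barrier is familiar from the work of Martel and Merle \cite{MM} on the generalized KdV equation. Symmetrized moments go back to Senba and Suzuki \cite{SS1}, and ancient solutions for scalar sensitivity are studied in \cite{CLW}. A second moment weighted through the polar decomposition of a constant matrix was used for blow-up in the whole space by Cuentas, Espejo and Suzuki \cite{CES}. Boundedness for small $\tau$ appears, for another model, in \cite{FS}.

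Section 2 collects semigroup estimates, local existence and some linear algebra. Section 3 shows that the fluid is negligible at the scale of a concentration. Section 4 contains the Liouville theorem, and the main results are proved in Section 5.

\section{Preliminaries}

We write $\|\cdot\|_p$ for the $L^p$ norm and $[\cdot]_{1/2}$ for the H\"older seminorm of order $\frac12$. Let $G$ be $\Omega$, $\R^2$ or $\R^2_+=\{z_2>0\}$. Let $K_t(x,y)$ be the Neumann heat kernel of $G$, and put
$$
\K_tF(x)=\int_G\nabla_yK_t(x,y)\cdot F(y)\,dy .
$$
The kernel is symmetric and satisfies $K_t+\sqrt t\,|\nabla_xK_t|\le Ct^{-1}e^{-|x-y|^2/(Ct)}$. This holds for $0<t\le1$ if $G=\Omega$ (see \cite{EI}), and for all $t>0$ otherwise. For these $t$ and $1\le p\le\infty$ it follows that
\begin{equation}\label{heat}
\|\nabla e^{t\Delta}f\|_\infty\le Ct^{-\frac12-\frac1p}\|f\|_p,\qquad \|\K_tF\|_\infty\le Ct^{-\frac12-\frac1p}\|F\|_p,
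\end{equation}
and that $\|e^{t\Delta}f-f\|_\infty\le Ct^{1/4}[f]_{1/2}$. By the semigroup property, in $\Omega$ we have for all $t>0$
\begin{equation}\label{heat2}
\|\nabla e^{t(\Delta-1)}f\|_\infty\le Ct^{-\frac12-\frac1p}\|f\|_p,\qquad
\|\nabla e^{t(\Delta-1)}f\|_\infty\le C\|f\|_{W^{1,\infty}} .
\end{equation}
A solution of $n_t=\nabla\cdot(\nabla n-nv)$ with zero flux through $\partial G$ satisfies
\begin{equation}\label{duh}
n(t)=e^{(t-s)\Delta}n(s)+\int_s^t\K_{t-\sigma}(nv)(\sigma)\,d\sigma .
\end{equation}

The Stokes semigroup is analytic and exponentially stable in $L^p_\sigma(\Omega)$ for $1<p<\infty$ (see \cite{Giga,Sohr}). Let $\mathcal P$ be the Helmholtz projection. The Gagliardo--Nirenberg inequality gives the first line below, and duality gives the second: with some $\delta_p>0$,
\begin{equation}\label{stokes}
\begin{aligned}
&t^{\frac1p}\|e^{-tA}\mathcal Pf\|_\infty+t^{\frac12}\|\nabla e^{-tA}\mathcal Pf\|_p\le Ce^{-\delta_pt}\|f\|_p,\\
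&t^{1-\frac1p}\|e^{-tA}\mathcal Pf\|_p\le Ce^{-\delta_pt}\|f\|_1,\qquad
t^{\frac12}\|e^{-tA}\mathcal P\nabla\cdot F\|_p\le Ce^{-\delta_pt}\|F\|_p .
\end{aligned}
\end{equation}

Local solvability is standard (compare \cite[Lemma 2.1]{AH} and \cite[Lemma 2.1]{DWZ}).

\begin{lemma}\label{local}
Let $\tau\ge0$, and assume \eqref{S1} and \eqref{data}. Then \eqref{sys}--\eqref{ic} has a unique maximal classical solution on an interval $[0,T_{max})$. The functions $n$ and $u$ are continuous on $\bar\Omega\times[0,T_{max})$, and $c\in L^\infty_{loc}([0,T_{max});W^{1,\infty}(\Omega))$. Moreover $n,c\ge0$ and $\int_\Omega n=\int_\Omega n_0$. If $T_{max}<\infty$, then $\|n\|_\infty+\|c\|_{W^{1,\infty}}+\|u\|_4$ is unbounded on $(0,T_{max})$.
\end{lemma}

\begin{proof}
We indicate the setting. Extend $S$ evenly to negative $n$ and $c$. For $\tau>0$ and small $T$, the Duhamel formulas, with \eqref{duh} for $n$, define a contraction on a ball of
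$$
C^0([0,T];C^0(\bar\Omega))\times L^\infty((0,T);W^{1,\infty}(\Omega))\times C^0([0,T];L^4_\sigma(\Omega)).
$$
Indeed, by \eqref{heat} and \eqref{stokes}, each nonlinear term enters with a kernel of order at most $t^{-3/4}$. For $\tau=0$ we first eliminate $c$. The Lax--Milgram lemma and $W^{2,p}$ estimates with $p=\frac43,2,3$ show that $(n,u)\mapsto c$ is Lipschitz from bounded subsets of $C^0(\bar\Omega)\times L^4_\sigma$ into $W^{1,\infty}$. In both cases $T$ depends on the initial data only through the three norms in the statement. H\"older and Schauder estimates for conormal problems \cite{Lieberman} and for the Stokes system give classical regularity for $t>0$. Testing with negative parts gives nonnegativity, and integration gives conservation of mass.
\end{proof}

The next estimate provides compactness after rescaling.

\begin{lemma}\label{holder}
Let $\lambda>0$, with $\lambda\le1$ if $G=\Omega$. Let $n$ satisfy \eqref{duh} on $[t_0,t_1]$, with $0\le n\le\lambda^{-2}$ and $|v|\le V/\lambda$. Then, for $s,t\in[t_0+\lambda^2,t_1]$,
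$$
|n(x,t)-n(y,s)|\le C(G,V)\lambda^{-\frac52}\left(|x-y|^{\frac12}+|t-s|^{\frac14}\right).
$$
\end{lemma}

\begin{proof}
Since $\K_t=e^{t\Delta/2}\K_{t/2}$, \eqref{heat} and interpolation give
$$
[e^{t\Delta}f]_{1/2}\le Ct^{-1/4}\|f\|_\infty,\qquad [\K_tF]_{1/2}\le Ct^{-3/4}\|F\|_\infty .
$$
Formula \eqref{duh} on $[t-\lambda^2,t]$ then yields $[n(t)]_{1/2}\le C\lambda^{-5/2}$. For $0<t-s\le\lambda^2$ it yields
$$
\|n(t)-n(s)\|_\infty\le C(t-s)^{1/4}\lambda^{-5/2}+C(t-s)^{1/2}\lambda^{-3}\le C(t-s)^{1/4}\lambda^{-5/2}.
$$
For $t-s>\lambda^2$ the claim follows from $0\le n\le\lambda^{-2}$.
\end{proof}

The last lemma of this section explains formula \eqref{MB}.

\begin{lemma}\label{algebra}
{\rm(i)} The map $\M:\R^{2\times2}\to(0,\infty]$ is continuous and invariant under orthogonal conjugation, and $\M(B)\ge8\pi/\alpha(B)$.

{\rm(ii)} If $\M(B)<\infty$, there is a symmetric positive definite $Q$ with $\zeta\cdot QB\zeta=|\zeta|^2$ for all $\zeta$ and $4\pi\tr Q=\M(B)$.

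{\rm(iii)} If $M<\M(B)$, there is a symmetric positive definite $Q$ with $\zeta\cdot QB\zeta\le|\zeta|^2$ for all $\zeta$ and $4\pi\tr Q>M$.
\end{lemma}

\begin{proof}
Where $\M$ is finite, we have $\M(B)\ge16\pi/\tr B$ and $\M(B)\ge2\pi\tr B/\det B$. So $\M$ tends to infinity at the boundary of this region. Together with $\tr B\le2\alpha(B)$, this gives (i). For (ii), take
$$
Q=\frac{(\det B)I+(\adj B)^T\adj B}{\tr B\,\det B}.
$$
Then $QB=(B+(\adj B)^T)/\tr B$, and $B+\adj B=(\tr B)I$. For (iii), note that $\M(B+sI)$ is finite for large $s$. By continuity there is $s\ge0$ with $M<\M(B+sI)<\infty$. The matrix $Q$ given by (ii) for $B+sI$ satisfies $\zeta\cdot QB\zeta=|\zeta|^2-s\,\zeta\cdot Q\zeta\le|\zeta|^2$.
\end{proof}

\section{Some basic a priori estimates}

In this section we fix a solution from Lemma \ref{local} with $\int_\Omega n_0\le M$. We call a pair $(\lambda,T)$ \emph{admissible} if
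$$
0<\lambda\le1,\qquad 0<T<T_{max},\qquad n\le\lambda^{-2}\ \mbox{ in }\bar\Omega\times[0,T].
$$
In that case $\|n(t)\|_{4/3}\le M^{3/4}\lambda^{-1/2}$ on $[0,T]$. Constants $C$ may depend on the solution, but not on $t$, $T$ or $\lambda$.

Conservation of mass alone controls the velocity. The damped splitting used below is known from the theory of stochastic Navier--Stokes equations \cite{CF}.

\begin{lemma}\label{fluid}
We have $\|u(t)\|_4\le C$ on $[0,T_{max})$. If $(\lambda,T)$ is admissible, then $\|u(t)\|_\infty\le C\lambda^{-1/2}$ on $[0,T]$.
\end{lemma}

\begin{proof}
For $\omega\ge1$ let
$$
U(t)=\int_0^te^{-(t-s)(A+\omega)}\mathcal P(n(s)\nabla\phi)\,ds .
$$
By \eqref{stokes} and the mass bound, $\|U\|_p\le C_p\omega^{-1/p}$ for $1<p<\infty$. Likewise $\|\nabla U\|_{3/2}\le C\int_0^\infty s^{-5/6}e^{-s}ds$. The function $w=u-U$ solves
$$
w_t+Aw=\omega U-\kappa\mathcal P(u\cdot\nabla)u,\qquad w(0)=u_0 .
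$$
We have
$$
\left|\int_\Omega(u\cdot\nabla)u\cdot w\right|=\left|\int_\Omega(u\cdot\nabla)w\cdot U\right|\le C\|U\|_4\|\nabla w\|_2^2+\|U\|_4^2\|\nabla w\|_2 .
$$
Fix $\omega$ so large that $C|\kappa|\|U\|_4\le\frac14$. Testing with $w$ gives $\frac{d}{dt}\|w\|_2^2+\|\nabla w\|_2^2\le C$. By the Poincar\'e inequality $\|w\|_2$ is bounded. Hence the integrals of $\|\nabla w\|_2^2$ over subintervals of $(0,T_{max})$ of length at most one are bounded.

Let $y=\|A^{1/4}w\|_2^2$. Since $D(A^{1/4})\hookrightarrow L^4$, we have $\|w\|_4\le C\sqrt y$ and $\|A^{1/2}w\|_4\le C\|A^{3/4}w\|_2$. Also,
$$
\|(u\cdot\nabla)u\|_{4/3}\le\|u\|_4\|\nabla w\|_2+\|u\|_{12}\|\nabla U\|_{3/2}\le C(1+\sqrt y)(1+\|\nabla w\|_2).
$$
Testing with $A^{1/2}w$ therefore gives $y'\le C(1+\|\nabla w\|_2^2)(1+y)$. As $y\le C\|\nabla w\|_2^2$, every time interval of length one contains a point where $y\le C$. Gronwall's lemma, started from such a point or from $t=0$, shows that $y$ is bounded. So $\|u\|_4\le C$.

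Finally, let $Y=\sup_{[0,T]}\|u\|_\infty$. Then $\|u\otimes u\|_3\le\|u\|_4^{4/3}Y^{2/3}$. By \eqref{stokes} and Duhamel's formula, for some $\delta>0$,
$$
Y\le C+C\int_0^\infty e^{-\delta s}\left(s^{-3/4}\lambda^{-1/2}+s^{-5/6}Y^{2/3}\right)ds .
$$
This implies $Y\le C\lambda^{-1/2}$.
\end{proof}

Next we compare $c$ with the signal produced without flow and without initial datum,
\begin{equation}\label{sharp}
c^\sharp(t)=\int_0^{t/\tau}e^{\sigma(\Delta-1)}n(t-\tau\sigma)\,d\sigma .
\end{equation}
For $\tau=0$ the upper limit is $\infty$, so that $c^\sharp=(1-\Delta)^{-1}n$.

\begin{lemma}\label{signal}
There is $C_1$, depending only on $\Omega$ and $M$, with the following property. For each $\eta\in(0,1]$ there is $\lambda_\eta>0$, depending on the solution, such that for every admissible $(\lambda,T)$ with $\lambda\le\lambda_\eta$,
$$
\lambda\|u\|_\infty+\lambda\|\nabla(c-c^\sharp)\|_\infty\le\eta\quad\mbox{and}\quad\lambda\|\nabla c\|_\infty\le C_1\qquad\mbox{on }[0,T].
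$$
In particular, if $n$ is bounded on $\Omega\times(0,T_{max})$, then $T_{max}=\infty$ and \eqref{bound} holds.
\end{lemma}

\begin{proof}
Using \eqref{heat2} with $p=\infty$ for $\sigma<\lambda^2$ and with $p=1$ for $\sigma>\lambda^2$, we get
$$
\lambda\|\nabla c^\sharp\|_\infty\le C(\Omega)(1+M)=:C_1-1 .
$$
Furthermore,
$$
(c-c^\sharp)(t)=e^{\frac t\tau(\Delta-1)}c_0-\int_0^{t/\tau}e^{\sigma(\Delta-1)}(u\cdot\nabla c)(t-\tau\sigma)\,d\sigma ,
$$
where the first term is absent if $\tau=0$. Let $W=\sup_{[0,T]}\lambda\|\nabla(c-c^\sharp)\|_\infty$, which is finite, and split the integral at $\sigma_0\in(0,1)$.

For $\sigma<\sigma_0$ we use \eqref{heat2} with $p=4$ and Lemma \ref{fluid}. For $\sigma>\sigma_0$ we write
$$
e^{\sigma\Delta}(u\cdot\nabla c)=-e^{(\sigma-\sigma_0/2)\Delta}\K_{\sigma_0/2}(uc).
$$
The gradient of this function is bounded by $C(\sigma_0)\|uc\|_1\le C(\sigma_0)\|u\|_4\|c\|_{4/3}$. Testing the signal equation with $c^{1/3}$ shows that
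$$
\|c\|_{4/3}\le\max\Big\{\|c_0\|_{4/3},\ \sup_{[0,T]}\|n\|_{4/3}\Big\}\le C\lambda^{-1/2}.
$$
Altogether,
$$
W\le C\lambda+C\sigma_0^{1/4}(W+C_1)+C(\sigma_0)\lambda^{1/2}.
$$
Choosing first $\sigma_0$ and then $\lambda_\eta$ small, we obtain $W\le\eta/2$. By Lemma \ref{fluid} we may also assume $\lambda\|u\|_\infty\le\eta/2$.

If $n$ is bounded, one small $\lambda$ is admissible for all $T<T_{max}$. Since $c$ is bounded by the maximum principle, Lemma \ref{local} gives the last assertion.
\end{proof}

\section{A Liouville theorem for the limit problem}

Let $H$ be $\R^2$ or $\R^2_+$, and let $B\in\R^{2\times2}$ be constant. Write $\bar z=(z_1,-z_2)$. For $f\in L^1(H)\cap L^\infty(H)$ let
$$
E[f](z)=-\frac1{2\pi}\int_H\left(\frac{z-z'}{|z-z'|^2}+\frac{z-\bar z'}{|z-\bar z'|^2}\right)f(z')\,dz',
$$
where the second term is omitted if $H=\R^2$. This is the gradient of the Neumann potential of $f$. We have $|z-\bar z'|\ge|z-z'|$. Splitting the integral according to the size of $|z-z'|$ gives
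\begin{equation}\label{Ebound}
\|E[f]\|_\infty\le2\|f\|_1^{1/2}\|f\|_\infty^{1/2}.
\end{equation}

\begin{definition}
Let $-\infty\le T<0$. A \emph{solution of the limit problem} on $(T,0]$ is a bounded continuous function $n\ge0$ on $\bar H\times(T,0]$ with $\sup_t\|n(t)\|_1<\infty$ such that, with $v=BE[n]$,
\begin{equation}\label{weak}
\int_Hn\psi\,\Big|_s^t=\int_s^t\int_Hn\,(\psi_t+\Delta\psi+v\cdot\nabla\psi)\qquad(T<s<t\le0)
\end{equation}
for all $\psi\in C_0^\infty(\R^2\times\R)$ with $\partial_2\psi=0$ on $\partial H$. It is called \emph{ancient} if $T=-\infty$.
\end{definition}

By even reflection, cut-off and mollification, \eqref{weak} extends to all $\psi\in C^{2,1}$ that satisfy the boundary condition and are bounded together with their derivatives. Taking $\psi=1$ shows that the mass is constant. Taking the heat kernel gives \eqref{duh}, so Lemma \ref{holder} applies. For an ancient solution, $t\mapsto n(t)$ is therefore continuous in $L^\infty$, and by conservation of mass also in $L^1$. Hence $t\mapsto v(t)$ is continuous in $L^\infty$. The scaling $n\mapsto\lambda^2n(\lambda z,\lambda^2t)$ preserves solutions and their mass.

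\begin{theorem}\label{liouville}
Let $n\not\equiv0$ be an ancient solution of mass $M$.

{\rm(i)} If $H=\R^2$, then $M\ge\M(B)$.

{\rm(ii)} If $H=\R^2_+$ and $B_{12}=0$, then $M\ge4\pi/\alpha(B)$.

{\rm(iii)} If $H=\R^2_+$ and $B_{12}\ne0$, then $M\ge\M(B)$.
\end{theorem}

The first two parts follow from a second moment, run backwards in time. Fix a smooth nondecreasing function $h$ on $[0,\infty)$ with $h(s)=s$ for $s\le1$ and $h$ constant for $s\ge2$. For a symmetric positive definite $Q$ let
\begin{equation}\label{psiR}
\psi_R(z)=R^2h(z\cdot Qz/R^2).
\end{equation}

\begin{proof}[Proof of Theorem \ref{liouville} (i) and (ii)]
Suppose that the asserted inequality fails. In case (i), take $Q$ from Lemma \ref{algebra} (iii). In case (ii), take $Q=qI$ with $q\alpha(B)\le1$ and $4\pi q>M$. In both cases $\psi_R$ is a valid test function. Put $I(t)=\int_Hn\psi_R$ and $X=B^T\nabla\psi_R$. Symmetrization gives
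$$
I'=\int_Hn\Delta\psi_R-\frac1{4\pi}\int_H\int_H(k+k^*)\,n(z)n(z')\,dz\,dz'.
$$
Here
$$
k=\frac{(X(z)-X(z'))\cdot(z-z')}{|z-z'|^2},
$$
while $k^*=0$ in case (i). In case (ii), with $\zeta=z-\bar z'$,
$$
k^*=\frac{(X_1(z)-X_1(z'))\zeta_1+(X_2(z)+X_2(z'))\zeta_2}{|\zeta|^2}.
$$
The second derivatives of $\psi_R$ are bounded independently of $R$. In case (ii), $X_2=B_{22}\partial_2\psi_R$ vanishes on $\partial H$. So $\Delta\psi_R$, $k$ and $k^*$ are bounded independently of $R$.

Let $z,z'$ lie in the set $D=\{z\in H:z\cdot Qz\le R^2\}$. Then $\Delta\psi_R=2\tr Q$ and $k\le2$. In case (ii) the numerator of $k^*$ equals
$$
2q\left(B_{11}\zeta_1^2+B_{21}\zeta_1(z_2-z_2')+B_{22}\zeta_2^2\right).
$$
Since $|z_2-z_2'|\le\zeta_2$, this is at most the larger of the two values of $2q\,\tilde\zeta\cdot B\tilde\zeta$ with $\tilde\zeta=(\zeta_1,\pm\zeta_2)$. Hence $k^*\le2$.

The mass outside $D$ is at most $I/R^2$. We conclude that $I'\ge\gamma_0-CI/R^2$, where $C$ does not depend on $R$ and
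$$
\gamma_0=2M\tr Q-\frac{M^2}{2\pi}>0\ \mbox{ in case (i)},\qquad \gamma_0=4qM-\frac{M^2}{\pi}>0\ \mbox{ in case (ii)}.
$$
Multiplying by $e^{Ct/R^2}$ and integrating over $(-\infty,0)$ gives $I(0)/R^2\ge\gamma_0/C$. But $I(0)/R^2\to0$ as $R\to\infty$, by dominated convergence.
\end{proof}

The rest of this section proves (iii). Let $H=\R^2_+$ and $B_{12}\ne0$. After a reflection $z_1\mapsto-z_1$ we may assume that $B_{12}<0$. Let $M_0$ be the infimum of the masses of nonzero ancient solutions, and suppose for contradiction that
\begin{equation}\label{contra}
M_0<\M(B).
\end{equation}
Part (i) keeps sequences of subcritical solutions near the boundary.

\begin{lemma}\label{compact}
Let $M<\M(B)$ and $T_k\to-\infty$. Let $n_k\le2$ be solutions on $(T_k,0]$ of mass at most $M$, with $n_k(z^k,0)\ge\frac12$ for some $z^k\in\bar H$. Then a subsequence of $n_k(\cdot+(z_1^k,0),\cdot)$ converges locally uniformly on $\bar H\times(-\infty,0]$ to a nonzero ancient solution.
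\end{lemma}

\begin{proof}
By \eqref{Ebound} and Lemma \ref{holder}, the $n_k$ are equicontinuous on $\bar H\times[T_k+2,0]$. The part of $E[n_k](z)$ that comes from $|z-z'|>R$ is at most $M/(\pi R)$. So locally uniform convergence of the densities implies that of the fields, and we can pass to the limit in \eqref{weak}.

Suppose that $z_2^k\to\infty$ along a subsequence, and translate by $z^k$. The image term in $E[n_k](z)$ is at most $M/(2\pi z_2)$ and disappears in the limit. We obtain a nonzero ancient solution in $\R^2$ of mass at most $M$, contrary to (i). So $z_2^k$ is bounded, and the claim follows.
\end{proof}

Take nonzero ancient solutions whose masses tend to $M_0$. Scale each so that its supremum is $1$, and shift time so that it attains a value at least $\frac12$ at $t=0$. Lemma \ref{compact} and Fatou's lemma give a nonzero ancient solution $n$ of mass exactly $M_0$. In particular $M_0>0$. We fix this solution and put
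$$
\lambda(t)=\|n(t)\|_\infty^{-1/2}.
$$
This function is continuous, and $\inf\lambda>0$. By \eqref{Ebound},
\begin{equation}\label{vbound}
\|v(t)\|_\infty\le C_0/\lambda(t),\qquad C_0=2|B|\sqrt{M_0}.
\end{equation}
By minimality, $n$ consists at every time of a single aggregate of size $\lambda(t)$ at the wall.

\begin{lemma}\label{tight}
For every $\eps>0$ there is $R_\eps\ge1$ with the following property. For each $t\le0$ there is $x_\eps(t)\in\R$ such that the mass of $n(t)$ outside the disc $D_\eps(t)$ with centre $(x_\eps(t),0)$ and radius $R_\eps\lambda(t)$ is at most $\eps$.
\end{lemma}

\begin{proof}
For $K\ge1$, call a time $t$ \emph{$K$-regular} if
$$
\lambda(s)^2\ge\lambda(t)^2-(t-s)/K\qquad\mbox{for all }s\le t .
$$
We claim that for some $K=K(\eps)$ and every $K$-regular time $t$, all but $\eps/2$ of the mass lies in a disc of radius $K\lambda(t)$ centred on $\partial H$. Otherwise, for each $k\in\mathbb N$, there is a $k$-regular time $t_k$ at which this fails with $K=k$. The solutions
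$$
n_k(z,s)=\lambda(t_k)^2\,n\big(\lambda(t_k)z,\ t_k+\lambda(t_k)^2s\big)
$$
satisfy $\|n_k(0)\|_\infty=1$ and $n_k\le2$ on $(-k/2,0]$. At $s=0$, every disc of radius $k$ centred on $\partial H$ contains mass less than $M_0-\eps/2$. Lemma \ref{compact} then gives a nonzero ancient solution of mass at most $M_0-\eps/2$, which is impossible.

Now let $t\le0$ be arbitrary, and let $t'$ minimize $s\mapsto\lambda(s)^2-s/K$ on $(-\infty,t]$. Then $t'$ is $K$-regular, and
$$
\lambda(s)^2\ge\lambda(t')^2+(s-t')/K\qquad\mbox{for }t'\le s\le t .
$$
In particular $\lambda(t')\le\lambda(t)$ and $t-t'\le K\lambda(t)^2$. By \eqref{vbound},
$$
\int_{t'}^t\|v(s)\|_\infty\,ds\le2C_0\sqrt{K(t-t')}\le2C_0K\lambda(t).
$$
Let $(x,0)$ be the centre given by the claim at time $t'$, and let $R\ge2K$. In \eqref{weak} take a cut-off function $\psi$, radial about $(x,0)$, that vanishes within distance $R\lambda(t)/2$ and equals $1$ beyond distance $R\lambda(t)$. This gives
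$$
\int_Hn(t)\psi\le\frac\eps2+CM_0\left(\frac K{R^2}+\frac{C_0K}R\right).
$$
The right side is at most $\eps$ if $R$ is large, independently of $t$.
\end{proof}

The hypothesis $B_{12}\ne0$ enters in the next lemma. It says that the aggregate moves to the right faster than the cells far behind it.

\begin{lemma}\label{motion}
There are $\gamma>0$, $R\ge1$ and $x_*\in\R$ with the following property. Let $t_0<0$, $\Lambda=\max_{[t_0,0]}\lambda$ and $L=R\Lambda$. Then there is $\xi\in C^1([t_0,0])$ such that $\xi(0)\le x_*+L/2$ and, for all $t\in[t_0,0]$,
\begin{align}
&\xi'(t)\ge2\gamma/\lambda(t),\label{m1}\\
&|v(z,t)|\le\gamma/(2\lambda(t))\qquad\mbox{if }z_1\le\xi(t)-L,\label{m2}\\
&\int_{\{z_1\le\xi(t)+L\}}n(t)\ge M_0/2.\label{m3}
\end{align}
\end{lemma}

\begin{proof}
Exchange $z$ and $z'$ in the double integral $\int_HnE[n]$. The direct term cancels, and so does the first component of the image term. Hence
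\begin{equation}\label{momentum}
\int_Hnv_1=\frac{|B_{12}|}{2\pi}\int_H\int_H\frac{z_2+z_2'}{|z-\bar z'|^2}\,n(z)n(z')\,dz\,dz'.
\end{equation}
Let $\rho=R_{M_0/4}$ and $d=M_0/(8\rho)$. Since $n\le\lambda^{-2}$, the part of $D_{M_0/4}(t)$ where $z_2<d\lambda$ carries mass at most $2\rho d=M_0/4$. The remaining part carries mass at least $M_0/2$. For $z,z'$ in that part, the kernel in \eqref{momentum} is at least $d/(2\rho^2\lambda)$. As the kernel is nonnegative everywhere, there is $\gamma>0$ with
\begin{equation}\label{speed}
\int_Hn(t)v_1(t)\ge\frac{3\gamma M_0}{\lambda(t)}\qquad\mbox{for all }t\le0 .
\end{equation}

Let $\eps\le\min\{\frac1{16},\frac{M_0}2\}$ be small, to be fixed in terms of $M_0$, $B$ and $\gamma$. Put $R=R_\eps/\eps$ and $x_*=x_\eps(0)$. For $t\in[t_0,0]$ the disc $D_\eps(t)$ then has radius at most $\eps L$, and $1/L\le\eps/\lambda(t)$. With $\chi=\tanh$, define $\xi(t)$ by
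\begin{equation}\label{median}
\int_Hn(z,t)\,\chi\Big(\frac{z_1-\xi(t)}L\Big)\,dz=0 .
\end{equation}
By \eqref{weak} and the implicit function theorem, $\xi$ is well defined and of class $C^1$, and
\begin{equation}\label{xiode}
\xi'\int_Hn\chi'=\int_Hnv_1\chi'+\frac1L\int_Hn\chi'' .
\end{equation}
If $\eps$ is small, then $(M_0-\eps)\tanh(\sqrt\eps-\eps)>\eps$. So \eqref{median} forces $|\xi(t)-x_\eps(t)|\le\sqrt\eps L$, and
$$
|z_1-\xi(t)|\le2\sqrt\eps L\le L/2\qquad\mbox{on }D_\eps(t).
$$
This gives \eqref{m3} and the bound on $\xi(0)$. It also gives $0\le1-\chi'\le4\eps$ on $D_\eps(t)$, so that $\int_Hn(1-\chi')\le(4M_0+1)\eps$. By \eqref{vbound}, \eqref{speed} and $|\chi''|\le1$, the right side of \eqref{xiode} is at least
$$
\frac{3\gamma M_0-C_0(4M_0+1)\eps-M_0\eps}{\lambda(t)}\ge\frac{2\gamma M_0}{\lambda(t)}
$$
for small $\eps$. Since $0<\int_Hn\chi'\le M_0$, \eqref{m1} follows.

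A point with $z_1\le\xi(t)-L$ has distance at least $L/2$ from $D_\eps(t)$. We estimate the field of the mass inside the disc directly, and that of the mass outside by \eqref{Ebound}:
$$
|v(z,t)|\le|B|\left(\frac{M_0}L+\frac{2\sqrt\eps}{\lambda(t)}\right)\le\frac{|B|(M_0\eps+2\sqrt\eps)}{\lambda(t)} .
$$
For small $\eps$ this is \eqref{m2}.
\end{proof}

We can now show that the aggregate leaves a trail which it never recovers.

\begin{proof}[Proof of Theorem \ref{liouville} (iii)]
\emph{Step 1: choice of starting times.} There are $\theta>0$ and arbitrarily negative times $t_0$ such that
\begin{equation}\label{record}
\lambda_0:=\lambda(t_0)\ge\theta\Lambda,\qquad\Lambda=\max_{[t_0,0]}\lambda .
\end{equation}
If $\lambda$ is bounded, this holds for all $t_0$, because $\inf\lambda>0$. Otherwise take $\theta=1$ and times at which $\lambda$ attains its maximum over $[t_0,0]$.

There is also $\delta>0$, independent of $t_0$, such that
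\begin{equation}\label{short}
\lambda(t)\ge\lambda_0/2\qquad\mbox{for }t_0\le t\le\min\{t_0+\delta\lambda_0^2,0\}.
\end{equation}
Indeed, as long as $\lambda\ge\lambda_0/2$, \eqref{duh} and \eqref{vbound} give
$$
\|n(t)\|_\infty\le\lambda_0^{-2}+CC_0\lambda_0^{-3}\sqrt{t-t_0}.
$$
This is at most $2\lambda_0^{-2}$ for small $\delta$, and \eqref{short} follows by continuity.

Put $t_1=t_0+\delta\lambda_0^2$. If $t_1\ge0$, then \eqref{short} gives $2\lambda(0)\ge\sqrt{|t_0|/\delta}$. So $t_1<0$ once $|t_0|$ is large. Fix such a $t_0$ satisfying \eqref{record}, take $L$ and $\xi$ from Lemma \ref{motion}, and put
$$
\ell=2\Lambda/\gamma,\qquad p=\xi(t_0)-L-\ell .
$$

\emph{Step 2: some mass falls behind.} On $[t_0,t_1]$ we have $|v|\le V:=2C_0/\lambda_0$. Let $\mathcal N$ be the standard normal distribution function, and let
$$
\psi(z,t)=\mathcal N\left(\frac{p-z_1-V(t_1-t)}{\sqrt{2(t_1-t)}}\right),\qquad t_0\le t<t_1 .
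$$
Then $\psi_t+\Delta\psi+V\partial_1\psi=0$ and $\partial_1\psi\le0$, so
$$
\psi_t+\Delta\psi+v\cdot\nabla\psi=(v_1-V)\partial_1\psi\ge0 .
$$
Thus $\int_Hn\psi$ is nondecreasing. Letting $t\to t_1$ and using \eqref{m3} at $t_0$, we find
\begin{equation}\label{seed}
\int_{\{z_1<p\}}n(t_1)\ge\frac{M_0}2\,\mathcal N\left(-\frac{2L+\ell+2C_0\delta\lambda_0}{\sqrt{2\delta}\,\lambda_0}\right)\ge\eta>0 .
\end{equation}
Here $\eta$ does not depend on $t_0$, since $L/\lambda_0\le R/\theta$ and $\ell/\lambda_0\le2/(\gamma\theta)$.

\emph{Step 3: this mass stays behind.} Define the barrier
$$
\beta(t)=\xi(t_0)-L+\gamma\int_{t_0}^t\frac{ds}{\lambda(s)} .
$$
By \eqref{m1},
\begin{equation}\label{gap}
\xi(t)-\beta(t)\ge L+\gamma(t-t_0)/\Lambda\qquad\mbox{on }[t_0,0].
\end{equation}
Let $g=1-e^{(z_1-\beta(t))/\ell}$. Where $g>0$ we have $z_1<\beta(t)\le\xi(t)-L$. There, by \eqref{m2} and $1/\ell\le\gamma/(2\lambda)$,
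$$
g_t+\Delta g+v\cdot\nabla g=\frac{1-g}{\ell}\left(\frac\gamma\lambda-\frac1\ell-v_1\right)\ge0 .
$$
The function $s\mapsto s_+^3$ is convex, nondecreasing and of class $C^2$. So $g_+^3$ is a valid test function, and $\int_Hn\,g_+^3$ is nondecreasing on $[t_0,0]$.

Since $\beta(t_1)\ge\beta(t_0)=p+\ell$, we have $g(\cdot,t_1)\ge1-e^{-1}$ on $\{z_1<p\}$. Hence \eqref{seed} gives
$$
\int_{\{z_1<\beta(0)\}}n(0)\ge(1-e^{-1})^3\eta .
$$
On the other hand, \eqref{gap}, $\xi(0)\le x_*+L/2$ and $L\ge\Lambda$ yield
$$
\beta(0)\le x_*-\frac\Lambda2-\frac{\gamma|t_0|}\Lambda\le x_*-\sqrt{2\gamma|t_0|}.
$$
Letting $t_0\to-\infty$ contradicts $n(0)\in L^1(H)$. So \eqref{contra} is false.
\end{proof}

\section{Proof of the main results}

The following lemma links unbounded solutions of \eqref{sys} to the limit problem.

\begin{lemma}\label{limit}
Assume \eqref{S1} and \eqref{S2}. Let $M>0$ and $0\le\tau_k\to0$. For each $k$, let $(n^k,c^k,u^k)$ be a maximal solution with $\tau=\tau_k$, with any $\kappa$ and any data \eqref{data}, such that $n^k$ is unbounded and has mass at most $M$. Then, along a subsequence, there are $x_0\in\bar\Omega$ and times $t_k$ with $\|n^k(t_k)\|_\infty\to\infty$ and
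$$
\liminf_{k\to\infty}\int_{\Omega\cap B_r(x_0)}n^k(t_k)\ge\mu(x_0)\qquad\mbox{for all }r>0 .
$$
\end{lemma}

\begin{proof}
\emph{Step 1: rescaling.} Fix $k$. The first time at which $\|n^k\|_\infty=\lambda^{-2}$ increases as $\lambda$ decreases. So we can choose $\lambda_k\le1/k$ so small that this time $t_k$ satisfies $t_k\ge k\lambda_k^2$ and Lemma \ref{signal} applies to $(\lambda_k,t_k)$ with $\eta=1/k$. Let $x_k\in\bar\Omega$ be a maximum point of $n^k(t_k)$.

On $\Omega_k=(\Omega-x_k)/\lambda_k$ and for $-k\le s\le0$, define
$$
N_k=\lambda_k^2n^k,\qquad F_k=\lambda_k\nabla c^k,\qquad V_k=\lambda_k\big(u^k+S(\cdot,n^k,c^k)\nabla c^k\big),
$$
where the right sides are evaluated at $(x_k+\lambda_kz,\ t_k+\lambda_k^2s)$. Then
\begin{equation}\label{resc}
\partial_sN_k=\nabla\cdot(\nabla N_k-N_kV_k),
\end{equation}
with zero flux through $\partial\Omega_k$. Moreover
$$
0\le N_k\le1=N_k(0,0),\qquad\int_{\Omega_k}N_k\le M,\qquad |F_k|\le C_1,\qquad|V_k|\le1+C_SC_1 .
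$$
From now on, constants are independent of $k$.

Pass to a subsequence such that $x_k\to x_0$ and $\mathrm{dist}(x_k,\partial\Omega)/\lambda_k$ has a limit in $[0,\infty]$. Then $\Omega_k$ converges to a set $H$, in the sense that $1_{\Omega_k}\to1_H$ a.e.\ and each compact subset of $H$ eventually lies in $\Omega_k$. Either $H=\R^2$, or $x_0\in\partial\Omega$ and $H$ is a half-plane with outer normal $\nu(x_0)$. In the second case we use orthonormal coordinates in which $H=\R^2_+$. Let $B$ be the matrix of $S_\infty(x_0)$ in these coordinates. In the second case, $B_{12}=0$ if and only if $x_0\in\Gamma$.

By Lemma \ref{holder}, the $N_k$ are uniformly H\"older continuous for $1-k\le s\le0$. Extend them to $z\in\R^2$ with the same bounds. A subsequence converges locally uniformly to a function $N$. Its restriction to $\bar H\times(-\infty,0]$ is continuous and nonzero, with $0\le N\le1$ and $\int_HN(s)\le M$.

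\emph{Step 2: the signal becomes elliptic.} Fix $s\le0$, and write $\lambda=\lambda_k$, $t=t_k+\lambda^2s$ and
$$
\hat c=(1-\Delta)^{-1}n^k(t)=\int_0^\infty e^{\sigma(\Delta-1)}n^k(t)\,d\sigma .
$$
We compare $\hat c$ with the function $c^\sharp$ that \eqref{sharp} assigns to the $k$-th solution. Fix $K>1$ and let $k$ be large. For $\sigma\le K\lambda^2$, Lemma \ref{holder} gives
$$
\|n^k(t-\tau_k\sigma)-n^k(t)\|_\infty\le C\lambda^{-2}(\tau_kK)^{1/4}.
$$
We use \eqref{heat2} with $p=\infty$ for these $\sigma$, and with $p=1$ for larger $\sigma$. The result is
$$
\lambda\|\nabla(c^\sharp(t)-\hat c)\|_\infty\le CK^{1/2}(\tau_kK)^{1/4}+CMK^{-1/2}.
$$
Let $\hat F_k(z)=\lambda\nabla\hat c(x_k+\lambda z)$. Letting first $k\to\infty$ and then $K\to\infty$, and using Lemma \ref{signal}, we obtain $\|F_k(s)-\hat F_k\|_\infty\to0$.

Elliptic regularity gives $\|\nabla\hat c\|_4\le C\|n^k(t)\|_{4/3}\le C\lambda^{-1/2}$. Hence $1_{\Omega_k}\hat F_k$ is bounded in $L^4(\R^2)$. It also gives $\lambda^2\|\hat c\|_\infty\le C\lambda^2\|n^k(t)\|_2\le C\lambda$, so the zero-order term vanishes in the rescaled equation for $\hat c$. Every weak limit point $F\in L^4(H)$ is therefore curl-free in $H$ and satisfies
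$$
\int_HF\cdot\nabla\varphi=\int_HN(s)\varphi\qquad\mbox{for all }\varphi\in C_0^\infty(\R^2).
$$
The field $E[N(s)]$ has the same properties; it lies in $L^4$ by the Hardy--Littlewood--Sobolev inequality. The difference is the gradient of a function whose even extension is harmonic in $\R^2$. Being in $L^4$, it vanishes. Thus, for every $s\le0$,
\begin{equation}\label{field}
1_{\Omega_k}F_k(s)\rightharpoonup1_HE[N(s)]\qquad\mbox{in }L^4_{loc}(\R^2).
\end{equation}

\emph{Step 3: the limit equation.} The product of $N_k$ with the rescaled tensor $S(\cdot,n^k,c^k)$ converges locally uniformly to $NB$. Indeed, for any $\eps>0$, the tensor converges to $B$ where $N_k\ge\eps$, by \eqref{S2} and the continuity of $S_\infty$. Where $N_k<\eps$, the product is at most $C_S\eps$. Also $\lambda_k\|u^k\|_\infty\le1/k$ on $[0,t_k]$. With \eqref{field} and dominated convergence in $s$, we find that $1_{\Omega_k}N_kV_k\to1_HNBE[N]$ in distributions.

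Testing \eqref{resc} with $N_k$ gives
$$
\frac d{ds}\int_{\Omega_k}N_k^2+\int_{\Omega_k}|\nabla N_k|^2\le\int_{\Omega_k}N_k^2|V_k|^2\le C .
$$
So $1_{\Omega_k}\nabla N_k\rightharpoonup1_H\nabla N$ in $L^2$ on bounded time intervals. For $\psi\in C_0^\infty(\R^2\times\R)$ we can now pass to the limit in
$$
\int_{\Omega_k}N_k\psi\,\Big|_{s_1}^{s_2}=\int_{s_1}^{s_2}\int_{\Omega_k}\big(N_k\psi_s-\nabla N_k\cdot\nabla\psi+N_kV_k\cdot\nabla\psi\big).
$$
If $\partial_2\psi=0$ on $\partial H$, an integration by parts gives \eqref{weak}. So $N$ is a nonzero ancient solution.

By Theorem \ref{liouville} and Lemma \ref{algebra} (i), $\int_HN(0)\ge\mu(x_0)$ in all cases. Since $\lambda_k\to0$ and $x_k\to x_0$, Fatou's lemma finishes the proof.
\end{proof}

\noindent{\bf Proof of Theorem \ref{th1}.}
Suppose that no such $\tau_0$ exists. By the last assertion of Lemma \ref{signal}, there are $\tau_k\to0$ and solutions of mass at most $M$ with unbounded densities. Lemma \ref{limit} then gives $M\ge\mu(x_0)\ge M_*$, a contradiction.\hfill$\Box$

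\medskip
\noindent{\bf Proof of Theorem \ref{th2}.}
(i) By Lemma \ref{signal}, $n$ is unbounded. Apply Lemma \ref{limit} to the constant sequence, with $\tau_k=0$. Since $\|n(t_k)\|_\infty\to\infty$, we have $t_k\to T_{max}$.

(ii) Here $u\equiv0$ and $c=(1-\Delta)^{-1}n$. By continuity of $\M$ there is an interior point $x_0\in\Omega$ with $M>\M(B)$, where $B=S(x_0)$. Take $Q$ from Lemma \ref{algebra} (ii). Let $\psi(x)=\psi_R(x-x_0)$ as in \eqref{psiR}, with $R$ so small that $\nabla\psi$ has compact support in $\Omega$. Then $|x-x_0|^2\le C\psi(x)$ in $\Omega$, and $\Delta\psi=2\tr Q+O(|x-x_0|)$.

The field $X=S^T\nabla\psi$, extended by zero, belongs to $C^2_0(\R^2)$. It satisfies $X(x_0)=0$ and $DX(x_0)=2B^TQ$. By the mean value theorem,
$$
\frac{(X(x)-X(y))\cdot(x-y)}{|x-y|^2}=2+O(|x-x_0|+|y-x_0|).
$$
Let $\mathcal G$ be the Neumann Green function of $1-\Delta$. The function
$$
\nabla_x\mathcal G(x,y)+\frac{x-y}{2\pi|x-y|^2}
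$$
is bounded for $x\in\mathrm{supp}\,X$ and $y\in\Omega$. So for $I(t)=\int_\Omega n\psi$, symmetrization and the Cauchy--Schwarz inequality give
\begin{align*}
I'=\int_\Omega n\Delta\psi+\int_\Omega nX\cdot\nabla c
&\le2M\tr Q-\frac{M^2}{2\pi}+C\int_\Omega n|x-x_0|\\
&\le-2\gamma_1+C\sqrt I .
\end{align*}
Here $2\gamma_1=M(M-\M(B))/(2\pi)>0$, and $C$ depends on $n_0$ only through $M$.

Choose a smooth positive $n_0$ of mass $M$, so concentrated at $x_0$ that $C\sqrt{I(0)}<\gamma_1$. Then $I'\le-\gamma_1$ on $(0,T_{max})$. Since $I\ge0$, we get $T_{max}\le I(0)/\gamma_1$. By Lemma \ref{signal}, $n$ is unbounded.\hfill$\Box$

\end{document}
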